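\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}_\Lambda}
\newcommand{\Pm}{\mathcal{P}^0_-}
\newcommand{\Pp}{\mathcal{P}^0_+}
\newcommand{\hl}{\mathfrak{H}_\Lambda}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dg}{\mathrm{d}}
\newcommand{\od}{\mathrm{od}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\ns}[2]{\|#2\|_{\gS_{#1}}}
\newcommand{\nc}[1]{\|#1\|_{\mathcal{C}}}
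\newcommand{\nx}[1]{\|#1\|_{\mathrm{Ex}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}

\title{\textbf{Existence of Atoms and Molecules in the BDF Approximation for Every Cut-off and Every Coupling $\alpha<4/\pi$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Bogoliubov-Dirac-Fock (BDF) model, the Hartree-Fock approximation of no-photon QED, with its exchange term and with nuclei of total charge $Z$. We prove that there is a ground state with $N$ electrons whenever $|N-Z|<1$. Neutral atoms and molecules therefore exist for every coupling constant $0<\alpha<4/\pi$, every ultraviolet cut-off $\Lambda>0$ and every nuclear charge distribution, however strong. They were previously known to exist only in regimes where $\alpha$ tends to zero. We also show that a positive ion can only decay by emitting positrons, and we obtain the whole range $0\le N<Z+1$ under an explicit condition which does not involve $\Lambda$.

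The proof rests on a non-perturbative charge renormalisation formula: seen from afar, every stationary state carries the charge $Z_3(N-Z)$, where $Z_3\in(0,1)$ depends only on $\alpha$ and $\Lambda$.
\end{abstract}

\tableofcontents

\section{Introduction}

In units where $\hbar=c=1$, a free relativistic electron of unit mass is governed by the Dirac operator $D^0=-i\boldsymbol{\alpha}\cdot\nabla+\beta$ on $L^2(\R^3,\mathbf{C}^4)$, where $\alpha_1,\alpha_2,\alpha_3,\beta$ are the usual anticommuting matrices \cite{Th}. Its spectrum $(-\infty,-1]\cup[1,\infty)$ has no bottom, so the ground state of an atom cannot be defined by minimizing over finitely many Dirac particles. The remedy is to include the sea of virtual electrons among the unknowns.

The Bogoliubov-Dirac-Fock model of Chaix and Iracane \cite{CI} does so at the Hartree-Fock level, keeping the Coulomb interaction and discarding photons. Its mathematical theory was built in \cite{BBHS,HLS1,HLS2,HLSo,HLS3}. There are two parameters, the bare coupling constant $\alpha$ and a cut-off $\Lambda$, and the one-particle space is
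\[
\hl=\{f\in L^2(\R^3,\mathbf{C}^4):\ \wh f=0\text{ outside }\B\},\qquad \B=\{|p|<\Lambda\}.
\]
For $\alpha<4/\pi$, Hainzl, Lewin and Solovej \cite{HLSo} identified the free vacuum with the translation-invariant projector $\Pm=1-\Pp$ solving
\begin{equation}\label{free}
\Pm=\chi_{(-\infty,0)}(\D^0),\qquad \D^0=D^0-\alpha\frac{(\Pm-\frac12)(x,y)}{|x-y|},
\end{equation}
an equation first studied by Lieb and Siedentop \cite{LSie}. In the field of a nuclear charge distribution $\nu$, a state with density matrix $\Pm+Q$ has the energy
\begin{equation}\label{energy}
\E^\nu(Q)=\Tr_0(\D^0Q)-\alpha D(\nu,\rho_Q)+\frac\alpha2D(\rho_Q,\rho_Q)-\frac\alpha2\iint\frac{|Q(x,y)|^2}{|x-y|}\,dx\,dy.
\end{equation}
Here $\rho_Q$ is the density of $Q$, $D$ is the Coulomb form, $\Tr_0$ is a generalized trace, and the last term is the exchange term. Let $E^\nu(N)$ be the infimum of $\E^\nu$ under the charge constraint $\Tr_0Q=N$. An atom or a molecule with $N$ electrons is a minimizer for this problem. Hainzl, Lewin and S\'er\'e \cite{HLS3} proved that there is one if
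\begin{equation}\label{hvz}
\forall K\in\Z\setminus\{0\},\qquad E^\nu(N)<E^\nu(N-K)+E^0(K).
\end{equation}

Let $Z=\int\nu$. The analogue of \eqref{hvz} holds for $N<Z+1$ in Schr\"odinger theory \cite{Zh}, in Hartree-Fock theory \cite{LS,Lions} and in non-relativistic QED \cite{LL}. In the BDF model it has only been checked perturbatively. The paper \cite{HLS3} treats the weak coupling and non-relativistic limits, in which $\alpha\to0$ at fixed $\Lambda$. Sok \cite{Sok1} showed that a single electron binds without any nucleus when $\alpha$, $\Lambda^{-1}$ and $\alpha\log\Lambda$ are small. In \cite{Sok2} he obtained atoms, together with a charge renormalisation formula, for $\alpha\log\Lambda$ small and $\alpha$ below a threshold depending on $\nu$. Gravejat, Lewin and S\'er\'e \cite{GLS} proved existence and charge renormalisation for all parameters, but in the reduced model, where the exchange term is dropped and the energy becomes convex. For the full model, the survey \cite{GHLS} describes the verification of \eqref{hvz} as ``widely open''.

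In this paper we prove \eqref{hvz} for $|N-Z|<1$, for all $\Lambda$, all $\nu$ and all $0<\alpha<4/\pi$ (Theorem \ref{main}). We then treat ions (Theorem \ref{ions}). As in Zhislin's argument, the reason for binding is that opposite charges at a large distance $\lambda$ attract each other with an energy of order $1/\lambda$. There are three obstacles.

First, the vacuum screens charges, and we must know that it neither cancels nor reverses them. We prove that it multiplies them by a universal constant $Z_3\in(0,1)$ (Theorem \ref{ren}). Instead of expanding in $\alpha$, we split the self-consistent equation according to the momentum transfer $k$ and invert the linearized equation, exchange included, for each $k$. The nonlinear terms turn out to be less singular at $k=0$ than the linear ones. Isolating the linear response is the idea behind \cite{GLS,CL,Sok2}; what is new is that the exchange term can be handled with no smallness at all.

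Second, by Sok's result \cite{Sok1}, what escapes to infinity may be a self-trapped cluster carrying its own polarisation cloud. We therefore have to compute the interaction of two such nonlinear objects.

Third, vacuum polarisation and the sharp cut-off both produce long tails, and truncating a state at distance $\lambda$ may cost as much as the energy $1/\lambda$ to be gained. So we never truncate. We add two exact solutions, pass to the nearest projector, and average over their relative position. Plancherel's formula then replaces decay estimates.

Section \ref{sec:model} contains the definitions and the results. Section \ref{sec:prel} collects the known facts that we use and introduces the linear response of the vacuum. The proofs are in Section \ref{sec:proofs}, and Appendix \ref{app} deals with the regularity of $\D^0$.

\section{Description of the model and main results}\label{sec:model}

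We fix $0<\alpha<4/\pi$ and $\Lambda>0$. By \cite{HLSo}, the operator $\D^0$ acts in Fourier space as
\[
\D^0(p)=g_1(|p|)\,\boldsymbol{\alpha}\cdot\frac p{|p|}+g_0(|p|)\beta,\qquad g_0\ge1,\quad g_1(r)\ge r.
\]

\begin{notation}
We set $\eps(p)=|\D^0(p)|\ge\sqrt{1+|p|^2}$, $m=\inf_\B\eps$ and $S=\Pp-\Pm$, so that $S(p)=\D^0(p)/\eps(p)$. For an operator $A$ on $\hl$ we write $A^{++}=\Pp A\Pp$, $A^{--}=\Pm A\Pm$ and
\[
A^\dg=A^{++}+A^{--},\qquad A^\od=A-A^\dg=\tfrac12(A-SAS).
\]
The space $\gS_1^{\mathcal P}$ consists of the Hilbert-Schmidt operators $A$ for which $A^\dg$ is trace-class. Its norm is $\|A\|_{1,\mathcal P}=\ns1{A^\dg}+\ns2A$, and $\Tr_0A=\Tr A^\dg$. We put $\rho_A(x)=\Tr_{\mathbf{C}^4}A(x,x)$, $R_A(x,y)=A(x,y)/|x-y|$ and $\nx A^2=\iint|A(x,y)|^2|x-y|^{-1}dx\,dy$.
\end{notation}

\begin{notation}
The Fourier transform $\wh f$ is unitary, but for densities we use $\wt\rho(k)=\int e^{-ik\cdot x}\rho(dx)$. We write
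\[
w(k)=\frac1{2\pi^2|k|^2},\qquad D(\rho,\rho')=\int w\,\overline{\wt\rho}\,\wt\rho'\,dk,\qquad \nc\rho^2=D(\rho,\rho).
\]
The letters $C,c$ denote positive constants. They may depend on $\alpha,\Lambda,\nu$ and on the fixed states under consideration.
\end{notation}

The nuclear distribution $\nu$ is any finite real measure on $\R^3$, and $Z=\nu(\R^3)$. Point nuclei are allowed. Indeed \eqref{energy} only involves $\wt\nu$ on $\{|k|\le2\Lambda\}$, so results stated in the literature for $\nc\nu<\infty$ apply after truncating $\wt\nu$. The set of states and the ground state energies are
\[
\Q=\{Q=Q^*\in\gS_1^{\mathcal P}:\ -\Pm\le Q\le\Pp\},\qquad E^\nu(q)=\inf\{\E^\nu(Q):\ Q\in\Q,\ \Tr_0Q=q\}.
\]
We call $\Tr_0Q$ the charge of $Q$. The mean-field operator of $Q$ is the compression to $\hl$ of
\[
\D_Q=\D^0+W_Q,\qquad W_Q=\alpha(V_Q-R_Q),\qquad V_Q=(\rho_Q-\nu)*|\cdot|^{-1}.
\]
A state is \emph{pure} if $P=\Pm+Q$ is an orthogonal projector, and \emph{stationary} if moreover $[\D_Q,P]=0$. An integer $N$ is \emph{bound} if \eqref{hvz} holds. In that case the minimizing sequences for $E^\nu(N)$ are precompact, and there is a minimizer, of the form $\chi_{(-\infty,\mu]}(\D_Q)-\Pm$ \cite{HLS3}.

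\begin{theorem}[Neutral atoms and molecules]\label{main}
Let $0<\alpha<4/\pi$, $\Lambda>0$, and let $\nu$ be a finite real measure of total mass $Z$. For every $N\in\Z$ there is a bound integer $M$, in the closed interval with end points $N$ and $Z$, such that
\[
E^\nu(N)=E^\nu(M)+E^0(N-M).
\]
In particular, every integer $N$ with $|N-Z|<1$ is bound, and $E^\nu(N)$ has a minimizer.
\end{theorem}

Thus a system can only shed charge in the direction of neutrality. When $N<Z$ no electron escapes, and the only possible instability is the emission of positrons, which is expected for supercritical nuclei. The next theorem excludes it. Recall from \cite{HLS2,HLSo} that $\E^\nu$ has a global minimizer $Q_0$ on $\Q$, the polarised vacuum, with $\Pm+Q_0=\chi_{(-\infty,0]}(\D_{Q_0})$.

\begin{theorem}[Ions]\label{ions}
Let $Q_0$ be a polarised vacuum and let $N_0$ be its charge. If
\begin{equation}\label{gap}
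|\D_{Q_0}|\ge\frac{\pi\alpha}2|\nabla|\quad\text{on }\hl,
\end{equation}
then every integer $N$ with $\min(N_0,\lfloor Z\rfloor)\le N\le\max(N_0,\lceil Z\rceil)$ is bound. Condition \eqref{gap} holds with $N_0=0$, whatever the value of $\Lambda$, if
\begin{equation}\label{explicit}
\alpha<\frac2\pi\qquad\text{and}\qquad\alpha\nc\nu\le\Big(1-\frac{\pi\alpha}2\Big)\sqrt{\frac4\pi-\alpha}.
\end{equation}
Under \eqref{explicit}, all integers $0\le N<Z+1$ are therefore bound.
\end{theorem}

Both theorems rely on the following one. The number $b(0)>0$, which depends only on $\alpha$ and $\Lambda$, is defined in Lemma \ref{response}.

\begin{theorem}[Charge renormalisation]\label{ren}
Let $\alpha,\Lambda,\nu$ be as in Theorem \ref{main} and let $Z_3=(1+\alpha b(0))^{-1}\in(0,1)$. For every stationary state $Q$ of charge $N$, the function $\wt\rho_Q-\wt\nu$ is bounded and, up to a null set,
\begin{equation}\label{z3}
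\lim_{k\to0}\big(\wt\rho_Q-\wt\nu\big)(k)=Z_3(N-Z).
\end{equation}
Moreover $\lambda V_Q(\lambda x)\to Z_3(N-Z)/|x|$ in $L^2_{\rm loc}(\R^3)$ as $\lambda\to\infty$.
\end{theorem}

\begin{remark}
The last statement is an $L^2$ form of the Coulomb law conjectured in \cite{Sok2}. We prove neither its pointwise form nor that $\rho_Q\in L^1$; the latter is known in the settings of \cite{GLS,Sok2}. We also give no upper bound on the number of electrons that can be bound.
\end{remark}

Theorem \ref{main} is deduced from three propositions. We call a stationary state $Q=P-\Pm$ \emph{tight} if, for some $\eta>0$,
\begin{equation}\label{tight}
\D_Q\le m-\eta\ \text{ on }\Ran P,\qquad\D_Q\ge-m+\eta\ \text{ on }\ker P.
\end{equation}

\begin{proposition}\label{two}
Let $Q_1$ be tight for $\E^\nu$ and $Q_2$ be tight for $\E^0$, with charges $N_1$ and $N_2$. If $(N_1-Z)N_2<0$, then $E^\nu(N_1+N_2)<\E^\nu(Q_1)+\E^0(Q_2)$.
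\end{proposition}

\begin{proposition}\label{one}
Let $Q$ be tight for $\E^\nu$, with charge $N$, and let $s=\pm1$. If $(N-Z)s<0$, then $E^\nu(N+s)<\E^\nu(Q)+m$.
\end{proposition}

An integer $K\ne0$ is \emph{irreducible} if $E^0(K)<E^0(K-K')+E^0(K')$ for all $K'\in\Z\setminus\{0,K\}$.

\begin{proposition}\label{clusters}
If $K$ is irreducible, then $E^0(K)$ has a tight minimizer, or else $|K|=1$ and $E^0(K)=m$.
\end{proposition}

\section{Preliminary results}\label{sec:prel}

\subsection{Fibres and norms}

Let $A$ be an operator on $\hl$ with Fourier kernel $\wh A(p,q)$, extended by zero outside $\B\times\B$. Its \emph{fibre} at momentum transfer $k$ is the matrix-valued function
\[
A_k(q)=\wh A(q+k,q),\qquad\text{supported in }\Omega_k=\{q\in\B:\ q+k\in\B\}.
\]
Matrices carry the Hilbert-Schmidt norm, $\ps FG=\int\Tr_{\mathbf{C}^4}(F^*G)\,dq$, and $\|\cdot\|_s$ is the $L^s$ norm. With $\mathbf 1$ the identity matrix, we have
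\begin{equation}\label{fibres}
\wt\rho_A(k)=\ps{\mathbf1}{A_k},\qquad(R_A)_k=w*A_k\ \text{ on }\Omega_k,\qquad\nx A^2=\int\ps{A_k}{w*A_k}\,dk.
\end{equation}
The Fourier kernel of $V_Q$ is $v(p-q)$, where
\begin{equation}\label{sigma}
v=w\sigma,\qquad\sigma=\wt\rho_Q-\wt\nu.
\end{equation}
Only $w_0=w\,1_{\{|k|\le2\Lambda\}}$ enters these formulae. It belongs to $L^s$ for $1\le s<3/2$, so by Young's inequality $w_0*w_0\in L^2$ and $w_0*w_0*w_0*w_0\in L^\infty$. Clearly
\begin{equation}\label{dens}
\|\wt\rho_A\|_\infty\le\ns1A,\qquad\|\wt\rho_A\|_2+\ns2{R_A}\le C\ns2A.
\end{equation}

We also use the norms of the rows, $n_A(p)=\|\wh A(p,\cdot)\|_2$. They satisfy $\|n_A\|_2=\ns2A$ and
\begin{equation}\label{rows}
n_{AA'}\le\|A'\|\,n_A,\qquad|\wh{AA'}(p,q)|\le n_A(p)\,n_{A'^*}(q),\qquad n_{R_A}\le w_0*n_A,
\end{equation}
the last bound being Minkowski's inequality. Finally, for $F\ge0$ in $L^2(\B)$ and constants $C_1,C_2$, one iteration and $w_0*w_0\in L^2$ give
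\begin{equation}\label{iter}
F\le C_1+C_2\,w_0*F\quad\Longrightarrow\quad\|F\|_\infty\le C(C_1+\|F\|_2),
\end{equation}
where $C$ depends only on $C_2$ and $\Lambda$.

\subsection{Some inequalities and known results}

We use Kato's inequality $|x|^{-1}\le\frac\pi2|\nabla|$ and the following published facts.

\smallskip\noindent
(a) \cite{BBHS,HLS1,HLS3} The map $A\mapsto\rho_A$ is bounded from $\|\cdot\|_{1,\mathcal P}$ to $\nc\cdot$. For self-adjoint $A$ one has $\nx A^2\le\frac\pi2\Tr(|\nabla|A^2)$. If $P$ is a projector and $-P\le A\le P^\perp$, then $A^2\le P^\perp AP^\perp-PAP$. Hence, for $Q\in\Q$,
\begin{equation}\label{coer}
\Tr_0(\D^0Q)\ge\tfrac2\pi\nx Q^2,\qquad\E^0(Q)\ge\big(1-\tfrac{\pi\alpha}4\big)m\ns1{Q^\dg},\qquad\ns2Q^2\le\ns1{Q^\dg},
\end{equation}
and $\E^\nu$ is bounded from below on $\Q$.

\smallskip\noindent
(b) \cite{ASS,HLS1} If $P$ is a projector and $Q=P-\Pm\in\gS_2$, then $Q^\dg=SQ^2$ and $\Tr_0Q=\dim\ker(Q-1)-\dim\ker(Q+1)$. Here $\ker(Q-1)=\Ran P\cap\Ran\Pp$ and $\ker(Q+1)=\ker P\cap\Ran\Pm$. The space $\gS_1^{\mathcal P}$ and the trace $\Tr_0$ do not change if $\Pm$ is replaced by $P$ in their definition.

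\smallskip\noindent
(c) \cite{HLS1,HLS3} For self-adjoint $Q,A\in\gS_1^{\mathcal P}$, the operator $\D_Q$ is bounded and
\begin{equation}\label{taylor}
\E^\nu(Q+A)=\E^\nu(Q)+\Tr_0(\D_QA)+\tfrac\alpha2\big(\nc{\rho_A}^2-\nx A^2\big).
\end{equation}

\noindent
(d) \cite{HLS3} For real $q,q'$ one has $E^\nu(q+q')\le E^\nu(q)+E^0(q')$. By Lieb's variational principle \cite{Lieb}, $E^\nu$ is concave between consecutive integers, and for an integer charge the infimum can be restricted to pure states.

\smallskip\noindent
(e) \cite{HLS3} A minimizer for $E^\nu(q)$ has the form $Q=P-\Pm-(\lceil q\rceil-q)\kb\varphi\varphi$, with $P=\chi_{(-\infty,\mu]}(\D_Q)$ and $\varphi\in\Ran P$ normalized. In particular it is stationary if $q\in\Z$.

\smallskip
For $A=\kb fg$, the bound $2|f(x)||g(x)||f(y)||g(y)|\le|f(x)|^2|g(y)|^2+|f(y)|^2|g(x)|^2$ gives
\begin{equation}\label{rank1}
\nc{\rho_A}^2\le\nx A^2=D(|f|^2,|g|^2),\qquad\text{with equality if }f=g.
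\end{equation}
So the quadratic term in \eqref{taylor} vanishes for $A=t\kb ff$. With (d) and \eqref{coer}, this shows that $c|q|\le E^0(q)\le m|q|$ and that $E^0$ is Lipschitz. It also gives Koopmans' inequalities: if $Q=P-\Pm$ is a pure state of charge $N$, and $f\in\Ran P$, $g\in\ker P$ are normalized, then
\begin{equation}\label{koop}
E^\nu(N-1)\le\E^\nu(Q)-\ps f{\D_Qf},\qquad E^\nu(N+1)\le\E^\nu(Q)+\ps g{\D_Qg}.
\end{equation}
The following lemma is an immediate consequence.

\begin{lemma}\label{mintight}
If $N\in\Z$ and $E^\nu(N)<E^\nu(N\pm1)+m$ for both signs, then every minimizer for $E^\nu(N)$ is tight. This applies in particular when $N$ is bound.
\end{lemma}

Charge conjugation $\mathsf Cf=i\beta\alpha_2\bar f$ anticommutes with $\D^0$. The map $(Q,\nu)\mapsto(-\mathsf CQ\mathsf C^{-1},-\nu)$ therefore preserves energy and tightness, and reverses all charges.

\subsection{The linear response of the vacuum}

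The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{reg}
The functions $\eps$ and $S$ are differentiable at every point of $\B$, and $S$ is Lipschitz on $\B$. For $p,p'\in\B$ and $d=|p-p'|$ one has $|\eps(p)-\eps(p')|\le Cd\log(4\Lambda/d)$.
\end{lemma}

Let $|k|\le2\Lambda$. On matrix-valued functions in $L^2(\B)$ we define
\[
(\Pi_kF)(q)=\tfrac12\,1_{\Omega_k}(q)\big(F(q)-S(q+k)F(q)S(q)\big).
\]
This is an orthogonal projection at each point $q$, and $(A^\od)_k=\Pi_kA_k$. Let $\eps_k(q)=\eps(q+k)+\eps(q)$ on $\Omega_k$ and $\eps_k(q)=2\eps(q)$ on $\B\setminus\Omega_k$. We set
\begin{equation}\label{Lk}
L_kF=\eps_kF-\alpha\Pi_k(w*\Pi_kF),\qquad J_k=\Pi_k\mathbf1=\tfrac12\,1_{\Omega_k}\big(S(q)-S(q+k)\big)S(q).
\end{equation}
The operator $L_k$ is self-adjoint and commutes with $\Pi_k$. In physical terms, it is the static Bethe-Salpeter operator of an electron-positron pair with total momentum $k$.

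\begin{lemma}\label{response}
The operator $L_k$ is invertible, and $L_k^{-1}$ is bounded for the $L^1$, $L^2$ and $L^\infty$ norms, uniformly in $k$. The function $\xi_k=L_k^{-1}J_k$ satisfies $\|\xi_k\|_\infty\le C|k|$. The function
\[
b(k)=w(k)\ps{J_k}{\xi_k}
\]
is non-negative and bounded, and it has a limit $b(0)>0$ as $k\to0$.
\end{lemma}

\begin{proof}
Kato's inequality, translated in momentum, reads $\ps F{w*F}\le\frac\pi2\int|q-q_0||F(q)|^2dq$ for any $q_0$. We average the cases $q_0=0$ and $q_0=-k$ and use $\eps(p)\ge|p|$. This gives
\begin{equation}\label{pos}
\big(1-\tfrac{\pi\alpha}4\big)\eps_k\le L_k\le\eps_k,
\end{equation}
hence the $L^2$ bound. If $L_kF=G$, then $|F|\le|G|+\alpha w_0*|F|$, and \eqref{iter} gives the $L^\infty$ bound. The $L^1$ bound follows by duality. Since $S$ is Lipschitz, $\|J_k\|_\infty\le C|k|$, which proves the bounds on $\xi_k$ and $b$.

For every rotation $O$ there is a unitary matrix $U$ with $S(Oq)=US(q)U^*$, so $b$ is radial. Fix a unit vector $\omega$ and let $t\downarrow0$. By dominated convergence, $J_{t\omega}/t\to J'=-\frac12(\omega\cdot\nabla S)S$ in $L^2$, and $L_{t\omega}\to L_0$ strongly. By \eqref{pos} the inverses also converge strongly. Thus $b(t\omega)\to(2\pi^2)^{-1}\ps{J'}{L_0^{-1}J'}$. This limit is positive for some $\omega$, hence for all, because $S$ is not constant.
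\end{proof}

\begin{remark}
The function $B_\Lambda$ of \cite{Sok1} is $w(k)\ps{J_k}{\eps_k^{-1}J_k}$. By \eqref{pos}, $B_\Lambda\le b\le(1-\pi\alpha/4)^{-1}B_\Lambda$.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{ren}}

Let $Q=P-\Pm$ be stationary with charge $N$. We drop the index $Q$ from $V,R,W$ and $n$. Functions of $k$ are restricted to $|k|\le2\Lambda$, relations between them hold almost everywhere, and $\ell(k)=\log(4\Lambda/|k|)$.

\medskip\noindent\textbf{1. The equation in a fibre.}
Stationarity means $[\D^0,Q]+[W,\Pm]+[W,Q]=0$. We take the off-diagonal part and multiply it by $S$:
\begin{equation}\label{EL}
|\D^0|Q^\od+Q^\od|\D^0|+W^\od=-S[W,Q]^\od.
\end{equation}
By \eqref{fibres} and \eqref{sigma}, the fibre of this equation is
\[
L_kQ^\od_k=-\alpha v(k)J_k+r_k,\qquad r_k=\alpha\Pi_k(w*Q_k^\dg)-\big(S[W,Q]^\od\big)_k.
\]
Therefore
\begin{equation}\label{Qk}
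Q_k=-\alpha v(k)\xi_k+L_k^{-1}r_k+Q_k^\dg.
\end{equation}
Let $\tau=\wt\rho_{Q^\dg}$. Since $Q^\dg$ is trace-class, $\tau$ is bounded and continuous, and $\tau(0)=N$. From $\wt\rho_Q(k)=\tau(k)+\ps{J_k}{Q_k^\od}$ and $v=w\sigma$ we obtain
\begin{equation}\label{sig}
\big(1+\alpha b(k)\big)\sigma(k)=\tau(k)-\wt\nu(k)+\ps{\xi_k}{r_k}.
\end{equation}

\medskip\noindent\textbf{2. Estimation of $r_k$.}
Put $f(k)=\|Q_k\|_1$ and $\varrho(k)=\|r_k\|_1$. By (b) and \eqref{rows},
\begin{equation}\label{quad}
|\wh{Q^\dg}(p,q)|\le n(p)n(q),\qquad|\wh{[R,Q]}(p,q)|\le n_R(p)n(q)+n(p)n_R(q).
\end{equation}
As $n,n_R\in L^2$, the fibres of $Q^\dg$ and of $[R,Q]$ are bounded in $L^1$, uniformly in $k$. On $\Omega_k$ we have
\[
[V,Q]_k(q)=\int v(l)\big(Q_{k-l}(q)-Q_{k-l}(q+l)\big)\,dl,
\]
so that
\begin{equation}\label{b1}
\varrho\le C+C\,|v|*f.
\end{equation}
On the other hand, \eqref{sig}, \eqref{Qk} and Lemma \ref{response} give $|\sigma|\le C+C|k|\varrho$ and $f\le C|k||v|+C\varrho+C$. Hence
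\begin{equation}\label{b2}
|v|\le\frac C{|k|^2}+\frac{C\varrho}{|k|},\qquad f\le\frac C{|k|}+C\varrho.
\end{equation}

We now bootstrap with the inequalities of H\"older and Young. To begin with, $f\in L^2$ because $Q\in\gS_2$, and $|k|v\in L^2$ because $\nc{\rho_Q}<\infty$. So $v\in L^s$ for $s<6/5$, and \eqref{b1} gives $\varrho\in L^s$ for $s<3$. Then \eqref{b2} gives $f\in L^s$ for $s<3$ and $v\in L^s$ for $s<3/2$. By \eqref{b1} again, $\varrho\in L^s$ for all $s<\infty$.

Finally we insert \eqref{b2} into \eqref{b1}. The functions $\varrho/|k|$, $1/|k|$ and $\varrho$ are in $L^2$, while $|k|^{-2}\in L^{4/3}$ and $\varrho\in L^4$. So all the resulting convolutions are bounded, except $|k|^{-2}*|k|^{-1}\le C\ell$. We conclude that $\varrho\le C\ell$, and therefore
\begin{equation}\label{L1}
|\sigma|\le C,\qquad\|Q_k\|_1\le\frac C{|k|},\qquad\|Q_k+\alpha v(k)\xi_k\|_1\le C\ell(k).
\end{equation}

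\medskip\noindent\textbf{3. Conclusion.}
The last term of \eqref{sig} is $O(|k|\ell(k))$, which proves \eqref{z3}. For $|k|>2\Lambda$ we have $\sigma=-\wt\nu$, so $\sigma$ is bounded on $\R^3$. Moreover
\[
\lambda V(\lambda x)-\frac{Z_3(N-Z)}{|x|}=\int w(k)\big(\sigma(k/\lambda)-Z_3(N-Z)\big)e^{ik\cdot x}\,dk.
\]
By dominated convergence, the factor multiplying $e^{ik\cdot x}$ tends to zero in $L^1(|k|\le1)$ and in $L^2(|k|\ge1)$. So the left side tends to zero in $L^\infty+L^2$.\qed

\subsection{Pointwise estimates on tight states}

\begin{lemma}\label{point}
If $Q$ is tight, then $n_Q\in L^\infty$ and $|\wh Q(p,q)|+|\wh{R_Q}(p,q)|\le C/|p-q|$.
\end{lemma}

\begin{proof}
We keep the notation of the previous subsection. We have $Q=Y-Y'$ with $Y=\Pp P$ and $Y'=\Pm P^\perp$. Since $P$ commutes with $\D_Q$,
\[
|\D^0|Y-Y\D_Q=-\Pp WP=-\Pp W\Pm-\Pp WQ.
\]
Let $Y(p)$ be the $p$-th row of $Y$, that is, the map $f\mapsto\wh{Yf}(p)$. The $p$-th row of the left side is $Y(p)(\eps(p)-\D_Q)$. Now $Y(p)=Y(p)P$, and $\eps(p)-\D_Q\ge\eta$ on $\Ran P$ by \eqref{tight}. Hence
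\[
\eta\,n_Y\le n_{\Pp W\Pm}+n_{WQ}\le C\big(n_{V^\od}+n_{VQ}+n_R\big).
\]
By \eqref{L1}, $|v|\le Cw$. So the kernel of $V^\od$ is bounded by $|v(k)||J_k|\le C/|k|$, and $n_{V^\od}\le C$. Also $n_{VQ}+n_R\le Cw_0*n$. The operator $Y'$ satisfies $|\D^0|Y'+Y'\D_Q=\Pm WP^\perp$, with $P^\perp=\Pp-Q$, and it is estimated in the same way using the second half of \eqref{tight}. Thus $n\le C+Cw_0*n$, and $n$ is bounded by \eqref{iter}. So is $n_R$.

For functions on $\R^6$, let $T_1F(p,q)$, $T_2F(p,q)$ and $T_3F(p,q)$ be the integrals against $w_0(l)\,dl$ of $F(p-l,q)$, $F(p,q-l)$ and $F(p-l,q-l)$. These three operators commute and preserve positivity. The function $h(p,q)=1+|p-q|^{-1}$ satisfies $T_ih\le Ch$. The right sides of \eqref{quad} are now bounded, so \eqref{EL} yields
\[
|\wh Q|\le Ch+C(T_1+T_2+T_3)|\wh Q|.
\]
Iterating, we get $|\wh Q|\le Ch+C(T_1+T_2+T_3)^{10}|\wh Q|$. Each monomial of degree ten contains a factor $T_i^4$, and the fourth convolution power of $w_0$ is bounded. Hence
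\[
T_1^4|\wh Q|\le Cn(q),\qquad T_2^4|\wh Q|\le Cn(p),\qquad T_3^4|\wh Q|\le C\|Q_{p-q}\|_1.
\]
All three are at most $Ch$, the last one by \eqref{L1}. We obtain $|\wh Q|\le Ch$, and then $|\wh R|\le T_3|\wh Q|\le Ch$. On $\B\times\B$ we have $h\le C/|p-q|$.
\end{proof}

\subsection{Proof of Proposition \ref{two}}

Let $Q_2^a$ be the translate of $Q_2$ by $a\in\R^3$, so that $(Q_2^a)_k=e^{-ik\cdot a}Q_{2,k}$. Let $\sigma_j,v_j$ be the functions \eqref{sigma} of $Q_j$, with no nuclear term for $j=2$. We must show that
\[
\Delta:=E^\nu(N_1+N_2)-\E^\nu(Q_1)-\E^0(Q_2)<0.
\]

\noindent\textbf{1. The test function.}
Set $A=Q_1+Q_2^a$ and $G=\Pm+A$. Since $Q_1$ and $Q_2^a$ are pure,
\[
G^2-G=Q_1Q_2^a+Q_2^aQ_1=:K_a.
\]
The norm $\ns1{K_a}$ is bounded, and it tends to zero as $|a|\to\infty$. For $Q_1,Q_2$ of finite rank this is the Riemann-Lebesgue lemma, and the general case follows by approximation in $\gS_2$. Next, the Fourier kernel of $Q_1Q_2^a$ is $e^{iq\cdot a}\int\wh Q_1(p,l)\wh Q_2(l,q)e^{-il\cdot a}dl$. Plancherel's formula in $a$ and Lemma \ref{point} give
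\begin{equation}\label{planch}
\int\ns2{K_a}^2\,da\le C\int n_{Q_1}(l)^2n_{Q_2}(l)^2\,dl<\infty.
\end{equation}

For $|a|\ge a_0$ large we have $\|K_a\|\le1/8$. Let $P_a=\chi_{(1/2,\infty)}(G)$ and $X=P_a-G$. As $(2G-1)^2=1+4K_a$ and $2G-1=-S+2A$,
\[
X=\tfrac12(-S+2A)\big((1+4K_a)^{-1/2}-1\big)=SK_a-2AK_a+X',\qquad\ns1{X'}\le C\ns2{K_a}^2.
\]
Consequently
\begin{equation}\label{X}
\ns1X\le C\ns1{K_a},\qquad\ns2X\le C\ns2{K_a},\qquad\ns1{X-SK_a}\le C\ns2{K_a}.
\end{equation}
The pure state $P_a-\Pm=A+X$ has the charge $N_1+N_2+\Tr X$, which is an integer by (b). Increasing $a_0$ so that $\ns1X<1$, we get $\Tr X=0$. Hence $E^\nu(N_1+N_2)\le\E^\nu(A+X)$.

\medskip\noindent\textbf{2. Its energy.}
We expand $\E^\nu(A+X)$ by \eqref{taylor} and drop the term $-\frac\alpha2\nx X^2$. By \eqref{dens} and \eqref{X},
\[
\Tr(\D^0X)=\Tr(|\D^0|K_a)+O(\ns2{K_a}),\qquad|\Tr(R_AX)|\le C\ns2{K_a}.
\]
Let $0<\kappa\le1$. We use that $\sigma_1$, $\sigma_2$ and $\wt\rho_X$ are bounded, and we split the integral below at $|k|=\kappa$. By \eqref{dens} and \eqref{X},
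\[
|\Tr(V_AX)|+\nc{\rho_X}^2\le C\int w|\wt\rho_X|\,dk\le C\kappa\ns1{K_a}+C\kappa^{-1/2}\ns2{K_a}.
\]
The remaining terms can be written with fibres:
\[
I(a):=\E^\nu(A)-\E^\nu(Q_1)-\E^0(Q_2)+\Tr(|\D^0|K_a)=\int e^{-ik\cdot a}\Phi(k)\,dk,
\]
where, with $M_kF=\eps_kF-\alpha w*F$,
\[
\Phi(k)=\alpha w(k)\overline{\sigma_1(k)}\sigma_2(k)+\ps{Q_{1,k}}{M_kQ_{2,k}}.
\]
The function $\Phi$ is integrable and vanishes for $|k|>2\Lambda$. In particular $I$ is bounded. So for all $a\in\R^3$,
\begin{equation}\label{Delta}
\Delta\le I(a)+C\kappa\ns1{K_a}+C\kappa^{-1/2}\ns2{K_a}+C\,1_{\{|a|<a_0\}}.
\end{equation}

\noindent\textbf{3. The screened interaction.}
The operator $M_k$ is bounded on $L^1(\B)$, uniformly in $k$. By \eqref{L1}, $Q_{j,k}$ differs from $-\alpha v_j(k)\xi_k$ by $O(\ell(k))$ in $L^1$. By Lemmas \ref{response} and \ref{point}, both functions are $O(1/|k|)$ in $L^\infty$. Since $\Pi_k\xi_k=\xi_k$, we have $\ps{\xi_k}{M_k\xi_k}=\ps{\xi_k}{L_k\xi_k}=b(k)/w(k)$. Therefore
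\[
\Phi(k)=\alpha w(k)\big(1+\alpha b(k)\big)\overline{\sigma_1(k)}\sigma_2(k)+O\big(\ell(k)/|k|\big).
\]
By Theorem \ref{ren}, $\Phi/w$ is bounded and tends to $\alpha Z_3(N_1-Z)N_2$ as $k\to0$.

\medskip\noindent\textbf{4. Averaging.}
We integrate \eqref{Delta} against the probability density $\gamma_\lambda(a)=(4\pi\lambda^2)^{-3/2}e^{-|a|^2/4\lambda^2}$, with $\kappa=t/\lambda$ and $t>0$ fixed. As $\lambda\to\infty$, dominated convergence gives
\[
\lambda\int\gamma_\lambda I\,da=\lambda\int e^{-\lambda^2|k|^2}\Phi(k)\,dk\longrightarrow\frac{\alpha Z_3(N_1-Z)N_2}{\sqrt\pi}.
\]
Moreover $\int\gamma_\lambda\ns1{K_a}\,da\to0$ and $\int_{|a|<a_0}\gamma_\lambda\le C\lambda^{-3}$. By \eqref{planch} and the Cauchy-Schwarz inequality, $\int\gamma_\lambda\ns2{K_a}\,da\le C\lambda^{-3/2}$. Thus
\[
\limsup_{\lambda\to\infty}\lambda\Delta\le\frac{\alpha Z_3(N_1-Z)N_2}{\sqrt\pi}+\frac C{\sqrt t}.
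\]
The right side is negative for large $t$, so $\Delta<0$.\qed

\subsection{Proof of Proposition \ref{one}}

By charge conjugation we may assume that $s=1$ and $N<Z$. In view of \eqref{koop}, it suffices to find $g\in\ker P$ with $\ps g{(\D_Q-m)g}<0$.

By Lemma \ref{reg}, $\eps$ and $S$ extend continuously to $\overline\B$. Let $p_0\in\overline\B$ satisfy $\eps(p_0)=m$, and let $\B_\delta=\{p\in\B:|p-p_0|<\delta\}$. Near $p_0$ we choose a continuous unit vector $u(p)\in\Ran\Pp(p)$. By Theorem \ref{ren} and Lemma \ref{point},
\[
\wh{W_Q}(p,q)=\alpha w(p-q)\big(Z_3(N-Z)\mathbf1+o(1)\big)\qquad\text{as }|p-q|\to0.
\]
So there is $c>0$ such that, for all small $\delta$, the real part of $u(p)^*\wh{W_Q}(p,q)u(q)$ is at most $-2c\,w(p-q)$ on $\B_\delta\times\B_\delta$.

Let $\phi\ge0$ be bounded and supported in $\B_\delta$. Define $\psi$ by $\wh\psi=\phi u$, and let $g=\psi-P\psi$. Since $\Pm\psi=0$, we have $\|P\psi\|=\|Q\psi\|\le\|n_Q\|_\infty\|\phi\|_1$. Since $P$ commutes with $\D_Q$,
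\[
\ps g{(\D_Q-m)g}\le\ps\psi{(\D_Q-m)\psi}+C\|P\psi\|^2\le\int(\eps-m)\phi^2-2c\ps\phi{w*\phi}+C\|\phi\|_1^2.
\]
Now $\ps\phi{w*\phi}\ge\|\phi\|_1^2/(8\pi^2\delta^2)$. We fix $\delta$ so small that the last term is absorbed:
\begin{equation}\label{trial}
\ps g{(\D_Q-m)g}\le\int(\eps-m)\phi^2-c\ps\phi{w*\phi}.
\end{equation}

Suppose that $p_0=0$. As $\eps$ is radial and differentiable at the origin, $\eps(p)-m=o(|p|)$. We take $\phi=1_{\{|p|<t\}}$. The first term in \eqref{trial} is $o(t^4)$, and $\ps\phi{w*\phi}$ is a positive multiple of $t^4$. So \eqref{trial} is negative for small $t$.

Suppose that $p_0\ne0$; this includes the case $|p_0|=\Lambda$. As $\eps$ is radial, Lemma \ref{reg} gives $\eps(p)-m\le Cd\log(4\Lambda/d)$ with $d=\big||p|-|p_0|\big|$. Hence $\int_{\B_\delta}(\eps-m)^{-1}dp=\infty$. We take $\phi=1_{\B_\delta}(\eps-m+t)^{-1}$, so that $\|\phi\|_1\to\infty$ as $t\downarrow0$. The right side of \eqref{trial} is at most $\|\phi\|_1-c\|\phi\|_1^2/(8\pi^2\delta^2)$, which is negative for small $t$.\qed

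\subsection{Proof of Proposition \ref{clusters}}

This is a translation-invariant version of the compactness theorem of \cite{HLS3}. We give a direct proof, based on a splitting in the manner of Brezis and Lieb \cite{BL}.

By charge conjugation we may take $K>0$. Assume that we are not in the case $K=1$, $E^0(1)=m$. Irreducibility then gives $E^0(K)<E^0(K\pm1)+m$, and in particular $E^0(K)<mK$. By Lemma \ref{mintight}, it is enough to find a minimizer. Let $(Q_n)$ be a minimizing sequence of pure states. It is bounded in $\gS_1^{\mathcal P}$ by \eqref{coer}.

\medskip\noindent\textbf{1. A non-zero weak limit.}
By (b), $\ker(Q_n-1)$ has a subspace of dimension $K$. Let $F_n$ be the projector onto it. Then $Q_n-F_n\in\Q$ and $F_n\le Q_n^{++}$. If $\|\rho_{F_n}\|_\infty\to0$ along a subsequence, then $\nx{F_n}\le\nc{\rho_{F_n}}\to0$ and
\[
\E^0(Q_n)=\E^0(Q_n-F_n)+\Tr(\D^0F_n)+o(1)\ge mK+o(1),
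\]
which is impossible. So after translations we have $\rho_{Q_n^{++}}(0)\ge c>0$. We extract a subsequence converging weakly in $\gS_2$ to some $Q$, which lies in $\Q$ by Fatou's lemma. The linear form $A\mapsto\rho_{A^{++}}(0)$ is continuous on $\gS_2(\hl)$, so $Q\ne0$. Let $q=\Tr_0Q$.

\medskip\noindent\textbf{2. Splitting.}
Put $Y_n=Q_n-Q$. The densities $\rho_{Y_n}$ are bounded in the Coulomb norm and tend weakly to zero in $L^2$, so $D(\rho_Q,\rho_{Y_n})\to0$. Also $\Tr(R_QY_n)\to0$. Therefore
\[
\E^0(Q_n)=\E^0(Q)+\E^0(Y_n)+o(1).
\]
The operator $Y_n$ need not be a state. Let $\Theta$ be a finite-rank projector commuting with $\Pm$. Then $\Theta^\perp Q_n\Theta^\perp\in\Q$, and
\[
\Theta^\perp Q_n\Theta^\perp=Y_n+\Theta^\perp Q\Theta^\perp-\big(\Theta Y_n+\Theta^\perp Y_n\Theta\big).
\]
The bracket is a sum of a fixed number of operators $A_n=\kb u{f_n}$ or $\kb{f_n}u$, with $u$ fixed and $f_n\rightharpoonup0$ in $\hl$. For these, $\Tr A_n$ and $\Tr(\D^0A_n)$ tend to zero. Because of the cut-off, $f_n\to0$ locally uniformly, while $|u|^2*|\cdot|^{-1}$ is bounded and vanishes at infinity. So $\nx{A_n}$ and $\nc{\rho_{A_n}}$ tend to zero by \eqref{rank1}. As $E^0$ is Lipschitz, we deduce
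\[
\liminf_{n\to\infty}\E^0(Y_n)\ge E^0(K-q)-C\|\Theta^\perp Q\Theta^\perp\|_{1,\mathcal P},
\]
with $C$ independent of $\Theta$. The last norm can be made arbitrarily small. With (d) this gives
\[
E^0(K)\ge\E^0(Q)+E^0(K-q)\ge E^0(q)+E^0(K-q)\ge E^0(K).
\]
Hence $Q$ is a minimizer for $E^0(q)$, and $q\ne0$ because $\E^0(Q)>0$.

\medskip\noindent\textbf{3. Conclusion.}
If $q$ is an integer, irreducibility forces $q=K$ and we are done. Otherwise the function $t\mapsto E^0(t)+E^0(K-t)$ is concave on $[\lfloor q\rfloor,\lceil q\rceil]$ and has an interior minimum, so it is constant there. By irreducibility, $K=1$ and $0<q<1$. Concavity gives $E^0(t)\ge tE^0(1)$ on $[0,1]$, so $E^0(q)=qE^0(1)$. By (e), $Q=Q'-(1-q)\kb\varphi\varphi$, where $Q'$ and $Q'-\kb\varphi\varphi$ are states of charges $1$ and $0$. The energy is affine between these two states, so
\[
qE^0(1)=q\,\E^0(Q')+(1-q)\,\E^0(Q'-\kb\varphi\varphi)\ge q\,\E^0(Q').
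\]
Thus $Q'$ is a minimizer for $E^0(1)$.\qed

\subsection{Proof of Theorems \ref{main} and \ref{ions}}

\begin{proof}[Proof of Theorem \ref{main}]
Consider all decompositions
\begin{equation}\label{dec}
N=M+\sum_{j=1}^JK_j,\qquad E^\nu(N)=E^\nu(M)+\sum_{j=1}^JE^0(K_j),
\end{equation}
with $J\ge0$, $M\in\Z$ and $K_j\in\Z\setminus\{0\}$. There is one with $J=0$. Since $E^\nu$ is bounded from below and $E^0(K_j)\ge c$, the number $J$ is bounded. We choose it maximal. Then $M$ is bound and each $K_j$ is irreducible, for otherwise \eqref{dec} could be refined. In particular $E^\nu(M)$ has a minimizer, which is tight by Lemma \ref{mintight}.

Comparing \eqref{dec} with the inequalities (d), we find $E^\nu(N)=E^\nu(M)+E^0(N-M)$ and, for all $j$ and all $i\ne j$,
\begin{equation}\label{pairs}
E^\nu(M+K_j)=E^\nu(M)+E^0(K_j),\qquad E^0(K_i+K_j)=E^0(K_i)+E^0(K_j).
\end{equation}

Suppose that $(M-Z)K_j<0$. According to the alternative in Proposition \ref{clusters}, either Proposition \ref{two} or Proposition \ref{one} contradicts the first equality in \eqref{pairs}.

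Suppose that $K_iK_j<0$. If $E^0(K_i)$ or $E^0(K_j)$ has a tight minimizer, the same argument with $\nu=0$ contradicts the second equality. If neither has one, then $K_i=-K_j=\pm1$, and that equality reads $0=2m$, which is false.

So all the $K_j$ have the same sign, and $(M-Z)K_j\ge0$. If they are positive, then $Z\le M<N$. If they are negative, then $N<M\le Z$. If $J=0$, then $M=N$. Finally, when $|N-Z|<1$, the only integer between $N$ and $Z$ is $N$ itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ions}]
Let $P_0=\Pm+Q_0$, let $Q\in\Q$ be any state, and put $A=Q-Q_0$. Then $-P_0\le A\le P_0^\perp$. By (b), (a) and \eqref{gap},
\[
\Tr_0(\D_{Q_0}A)=\Tr\big(|\D_{Q_0}|(P_0^\perp AP_0^\perp-P_0AP_0)\big)\ge\Tr\big(|\D_{Q_0}|A^2\big)\ge\alpha\nx A^2.
\]
By \eqref{taylor}, $t\mapsto\E^\nu(Q_0+tA)$ is therefore non-decreasing on $[0,1]$. The states $Q_0+tA$ take every charge between $N_0$ and $\Tr_0Q$. It follows that $E^\nu$ is non-decreasing on $[N_0,\infty)$ and non-increasing on $(-\infty,N_0]$.

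Let $N$ lie in the stated range, and suppose that it is not bound. By Theorem \ref{main}, $|N-Z|\ge1$. If $N\le Z-1$, then $N\ge N_0$, and Theorem \ref{main} provides $M>N$ with $E^\nu(N)=E^\nu(M)+E^0(N-M)>E^\nu(M)$. This contradicts the monotonicity. The case $N\ge Z+1$ is symmetric.

Now assume \eqref{explicit}; we estimate $W=W_{Q_0}$ along the lines of \cite{HLS2}. From $\E^\nu(Q_0)\le0$ and \eqref{coer} we get
\[
\frac{4-\pi\alpha}{\pi\alpha}\nx{Q_0}^2+\nc{\rho_{Q_0}-\nu}^2\le\nc\nu^2,\qquad\text{so}\qquad\nx{Q_0}+\nc{\rho_{Q_0}-\nu}\le\frac{2\nc\nu}{\sqrt{4-\pi\alpha}}.
\]
By Kato's inequality and $2|p|\le\eps(p)^2$, we have $D(|f|^2,|g|^2)\le\frac\pi4\|g\|^2\|\D^0f\|^2$. Estimating $\ps g{Wf}$ by the Cauchy-Schwarz inequality and \eqref{rank1}, we obtain
\[
\|Wf\|\le\theta\|\D^0f\|,\qquad\theta=\frac{\alpha\nc\nu}{\sqrt{4/\pi-\alpha}}\le1-\frac{\pi\alpha}2.
\]
Since the square root is operator monotone, $|\D_{Q_0}|\ge(1-\theta)|\D^0|$, which implies \eqref{gap}. For the same reason $|W|\le\theta|\D^0|$. So the quadratic form of $\D_{Q_0}$ is positive definite on $\Ran\Pp$ and negative definite on $\Ran\Pm$. By (b), $\ker(Q_0\mp1)=\{0\}$ and $N_0=0$.
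\end{proof}

\appendix
\section{The operator $\D^0$}\label{app}

We prove Lemma \ref{reg}. In Fourier space, \eqref{free} reads
\begin{equation}\label{D0}
\D^0(p)=\boldsymbol{\alpha}\cdot p+\beta+\frac\alpha2\int_\B w(p-q)S(q)\,dq.
\end{equation}
Let $p,p'\in\B$, $d=|p-p'|$ and $\theta\in\{0,\frac12\}$. We split the integral at $|q-p|=2d$ and use the mean value theorem in the outer region:
\begin{equation}\label{mod}
\int_\B|w(p'-q)-w(p-q)|\,|q-p|^\theta dq\le Cd^{1+\theta}+Cd\int_{2d}^{4\Lambda}r^{\theta-1}dr.
\end{equation}
Since $S$ is bounded, the case $\theta=0$ shows that $\D^0$, and hence $\eps$, has the modulus of continuity $Cd\log(4\Lambda/d)$. So has $H=w*1_\B$. As $\eps\ge1$, the function $S$ is H\"older continuous with exponent $\frac12$.

The function $H$ is not Lipschitz up to the boundary of $\B$, but its contribution is parallel to $S(p)$. Indeed \eqref{D0} gives
\begin{equation}\label{diff}
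\D^0(p')=\Big(\eps(p)+\frac\alpha2\big(H(p')-H(p)\big)\Big)S(p)+\boldsymbol{\alpha}\cdot(p'-p)+\frac\alpha2\Gamma,
\end{equation}
where
\[
\Gamma=\int_\B\big(w(p'-q)-w(p-q)\big)\big(S(q)-S(p)\big)\,dq.
\]
By \eqref{mod} with $\theta=\frac12$, $\Gamma=O(d)$ uniformly in $p$ and $p'$. For small $d$, the scalar factor in \eqref{diff} is positive. Taking operator norms shows that it equals $\eps(p')+O(d)$. Therefore $\eps(p')\big(S(p')-S(p)\big)=O(d)$, and $S$ is Lipschitz.

Finally, the same splitting, with Taylor's formula at second order in the outer region, gives
\[
\Gamma=(p'-p)\cdot\int_\B\nabla w(p-q)\big(S(q)-S(p)\big)\,dq+O(d^{3/2}).
\]
As $H$ is smooth in the open ball, \eqref{diff} shows that $\D^0$ is differentiable at $p$. So are $\eps$ and $S$.\qed

\end{document}
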